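\documentclass[reqno]{llncs}

\usepackage{times,amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{Short proofs for rational subsets and submonoids of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lohrey, Steinberg and Zetzsche proved that rational subset membership is
decidable in $H\wr V$ for $H$ finite and $V$ virtually free, and that
$\Z\wr\Z$ has a finitely generated submonoid with undecidable membership.
Short proofs of both theorems are given. Decidability is obtained by cutting
and pasting runs, without well-quasi-orders, and the resulting algorithm has
elementary complexity.
\end{abstract}

\section{Introduction}

Membership problems are among the oldest algorithmic questions about groups.
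One is given a group element and a finite description of a subset, and has to
tell whether the element lies in the subset. Finitely generated subgroups,
finitely generated submonoids, and subsets accepted by finite automata
({\em rational subsets}) lead to three problems of increasing generality.
Benois~\cite{Ben69} solved the most general one for free groups;
see~\cite{Loh24} for a survey of the later development.

For wreath products, the answer depends on both factors. Lohrey and
Steinberg~\cite{LS11} showed that rational subset membership is undecidable in
$H\wr\Z^2$ whenever $H\neq 1$. Subsequently, Lohrey, Steinberg and
Zetzsche~\cite{LSZ15} established the following two theorems:
\begin{enumerate}[label=(\roman*)]
\item If $H$ is finite and $V$ is finitely generated and virtually free, then
rational subset membership is decidable in $H\wr V$.
\item Some fixed finitely generated submonoid of $\Z\wr\Z$ has an undecidable
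membership problem.
\end{enumerate}
The first has recently been applied by Bodart and Dong~\cite{BD26} to the
lampshuffler group. Dong~\cite{Dong26} decides subgroup membership in
$H\wr\Z^n$ for finite $H$ by means of standard bases, which recovers a special
case of (i). For the full statement of (i), we know of no proof other than the
original one. In this paper, we give simpler proofs of (i) and (ii).

The proof of (i) in~\cite{LSZ15} refines Higman's well-quasi-order~\cite{Hig52},
describes certain languages of loop patterns as a least fixed point involving
inverse regular substitutions, and computes them by saturation. It also
needs pushdown automata and a transfer theorem for finite extensions. We use
none of these. Instead, we attach to each node that a run visits in the Cayley
tree a {\em profile}, taken from a finite set. If two nodes on a branch have
the same profile, then the subtree at the lower node can be put in place of
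the subtree at the upper one. So it suffices to search a ball of explicit
radius. The one computation behind this is the identity
\begin{equation}\label{eq:malcev}
(a,s)\,(r,s)^{-1}\,(r,b)=(a,b),
\end{equation}
which holds in every direct product of two groups. As a by-product, the
problem has elementary complexity. In~\cite{LSZ15} it was left open whether it
is primitive recursive, even for the lamplighter group $\Z_2\wr\Z$.

For (ii), we simulate a 2-counter machine, as is done in~\cite{LSZ15}. That
proof has seven kinds of generators and determines, in six claims, the order in
which they can occur. We have two kinds of generators and never determine
their order. The state lamps describe a flow in an acyclic graph, hence a
single path, and the counter lamps yield one polynomial equation.

Several ingredients come from earlier work. From~\cite{LSZ15} we take the
cutting of a run into pieces labeled by their end states, the comparison of
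words under all morphisms into $H$, the choice of one fixed piece for each
label, and the grouping of lamps along a transversal. The ideas of storing
states in lamps, copying counters forward, and testing for zero by jumping over
a counter are also from there. Cutting and pasting at equal crossing sequences
is classical~\cite{Hen65}. Here the crossing sequences have unbounded length,
and our contribution is Lemma~\ref{lem:exchange}, which shows that a bounded
amount of information about them suffices. Identity~\eqref{eq:malcev} is the
familiar use of the Mal'cev term $xy^{-1}z$. Cadilhac, Chistikov and
Zetzsche~\cite{CCZ20} split runs into a thin part and cycles in their
$\mathsf{PSPACE}$ algorithm for the Baumslag--Solitar groups
$\mathrm{BS}(1,q)$, and Dong~\cite{Dong23} studies products in $\Z\wr\Z$
through walks in graphs and polynomial equations.

\section{Rational subsets of groups}\label{sec:rat}

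Let $G$ be a finitely generated group. An {\em automaton} $A$ over $G$ consists
of a finite set $Q$ of states, a finite set of transitions
$(p,g,q)\in Q\times G\times Q$, an initial state $q_0$, and a set of final
states. A {\em run} is a finite sequence of consecutive transitions; there is
an empty run at each state. The {\em value} $[\rho]\in G$ of a run $\rho$ is
the product of its labels. The values of the runs from $q_0$ to a final state
form the rational subset $L(A)$. The {\em rational subset membership problem}
for $G$ reads as follows, group elements being written as words in the
generators:

\smallskip
\noindent
INPUT: An automaton $A$ over $G$ and $g\in G$.

\noindent
QUESTION: Is $g\in L(A)$?

\smallskip
\noindent
We may add a transition labeled $g^{-1}$ from every final state to a new state
$q_f$, and then subdivide all transitions. Hence we assume that $g=1$, that
$q_f$ is the only final state, and that all labels lie in a fixed finite set
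that contains $1$ and generates $G$ as a monoid. A run from $q_0$ to $q_f$ with
value $1$ is called a {\em witness}. The task is to decide whether a witness
exists.

\section{Wreath products}

For groups $H$ and $G$, let $H^{(G)}$ be the group of finitely supported maps
$G\to H$ under pointwise multiplication. The {\em wreath product} $H\wr G$ is
the set $H^{(G)}\times G$ with the product
\[
(f_1,g_1)(f_2,g_2)=(f,g_1g_2),\qquad f(x)=f_1(x)f_2(g_1^{-1}x).
\]
In a pair $(f,g)$ we call $f(x)$ the {\em lamp} at position $x$, and $g$ the
{\em cursor}. We regard $H^{(G)}$ and $G$ as subgroups of $H\wr G$, and identify
$H$ with the maps supported at $1$. Right multiplication by $g\in G$ moves the
cursor from $x$ to $xg$. Right multiplication by $h\in H$ multiplies the lamp
under the cursor by $h$.

\begin{proposition}\label{prop:index}
Let $H$ be finite, let $V$ be finitely generated, and let $F$ be a subgroup of
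finite index $m$ in $V$. From an automaton $A$ over $H\wr V$ one can construct
an automaton $A'$ over $H^m\wr F$, of size linear in that of $A$, which has a
witness if and only if $A$ has one.
\end{proposition}

\begin{proof}
Choose $T\ni 1$ such that every element of $V$ is uniquely of the form $xt$
with $x\in F$ and $t\in T$, and identify $H^m$ with $H^T$. We may assume that
each label of $A$ lies in $H$ or in a fixed finite subset of $V$. The automaton
$A'$ has state set $Q\times T$, initial state $(q_0,1)$, and final state
$(q_f,1)$. For each transition $(p,g,q)$ of $A$ and each $t\in T$, it has one
transition:
\begin{itemize}
\item If $g\in H$, it leads from $(p,t)$ to $(q,t)$. Its label is the element
of $H^T$ with entry $g$ at $t$ and entry $1$ elsewhere.
\item If $g\in V$, write $tg=yt'$ with $y\in F$ and $t'\in T$. The transition
leads from $(p,t)$ to $(q,t')$ and has label $y$.
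\end{itemize}
Runs of $A$ from $q_0$ and runs of $A'$ from $(q_0,1)$ correspond to each other
step by step. By induction on the length, if the former ends in $q$ with value
$(f,xt)$, then the latter ends in $(q,t)$ with value $(f',x)$, where
$f'(y)(t')=f(yt')$ for all $y\in F$ and $t'\in T$. So witnesses correspond to
witnesses.
\qed
\end{proof}

\section{Decidability}\label{sec:dec}

Let $H$ be finite, let $F$ be free of finite rank, and let $D$ consist of the
free generators and their inverses. We identify elements of $F$ with reduced
words, and view the Cayley graph of $F$ as a tree with root $1$. Put
$K=H^{(F)}$. Fix an automaton $A$ over $H\wr F$ with $n$ states and labels in
$H\cup D$. A run may be started with the cursor at any position $u$. If its
value is $f\in K$, it then multiplies the lamp at $ux$ by $f(x)$, for every
$x\in F$.

\subsection{Tours and profiles}

A {\em tour} is a run that brings the cursor back to its starting position. An
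{\em excursion} is a nonempty tour of which no nonempty proper prefix is a
tour. Every tour factors uniquely into excursions.

Fix $d\in D$, and let $C_d\subseteq F$ be the set of reduced words that do not
begin with $d^{-1}$. For a reduced word $u$ ending in $d$, the set $uC_d$ is the
subtree rooted at $u$. We split the lamps accordingly:
\[
K=K_\out\times K_\inn,\qquad K_\out=H^{(F\setminus C_d)},\quad K_\inn=H^{(C_d)},
\]
and write $f=(f_\out,f_\inn)$ for $f\in K$. An excursion is {\em outer} if its
first label is $d^{-1}$, and {\em inner} otherwise. When started at $1$, an
inner excursion stays in $C_d$, whereas an outer one leaves $C_d$ with its first
step and returns with its last. So inner excursions have values in $K_\inn$, and
outer ones have values in $K_\out$.

The {\em type} of an excursion from state $p$ to state $q$ is $(p,\out,q)$ or
$(p,\inn,q)$, according to whether it is outer or inner. Let $\Sigma$ be the set
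of these $2n^2$ triples. For a tour $\beta$, let $\tau(\beta)\in\Sigma^*$ list
the types of its excursions in order. For $w,w'\in\Sigma^*$ write
\[
w\equiv w' \quad\text{if}\quad \alpha(w)=\alpha(w')
\text{ for all morphisms }\alpha\colon\Sigma^*\to H.
\]
There are $|H|^{2n^2}$ such morphisms, so $\equiv$ has at most
$\kappa=|H|^{|H|^{2n^2}}$ classes.

Let $\beta$ be a tour that starts in state $p_0$. Let $\beta_0$ be its longest
prefix that is a tour and ends in $p_0$. If something is left, split off the
next excursion $\xi_1$ and treat the rest in the same way. This gives
\begin{equation}\label{eq:factor}
\beta=\beta_0\,\xi_1\,\beta_1\cdots\xi_k\,\beta_k,
\end{equation}
where each $\xi_j$ is an excursion and each $\beta_j$ is a possibly empty tour
from a state $p_j$ to itself. The states $p_0,\ldots,p_k$ are distinct by
maximality, so $k<n$. The {\em profile} of $\beta$ with respect to $d$ consists
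of
\begin{enumerate}[label=(\alph*)]
\item the letter $d$,
\item the state $p_0$ and the sequence $\tau(\xi_1),\ldots,\tau(\xi_k)$,
\item the set of types that occur in $\tau(\beta)$, and
\item the sequence of the $\equiv$-classes of $\tau(\beta_0),\ldots,\tau(\beta_k)$.
\end{enumerate}
Item (b) determines $p_0,\ldots,p_k$ and can be chosen in at most
$n\sum_{k<n}(2n)^k\le(2n)^n$ ways. Hence the number of profiles is at most
\begin{equation}\label{eq:N}
N=|D|\cdot(2n)^n\cdot 2^{2n^2}\cdot\kappa^n.
\end{equation}

\begin{lemma}\label{lem:exchange}
Let $\beta$ and $\beta'$ be tours with the same profile. Then there is a tour
$\gamma$ with the same first and last state as $\beta$, composed of outer
excursions of $\beta$ and inner excursions of $\beta'$, such that
$[\gamma]=([\beta]_\out,[\beta']_\inn)$.
\end{lemma}

\begin{proof}
By (c), the same types occur in both tours. For each of these types choose a
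{\em standard} excursion of that type, from $\beta$ if the type is outer and
from $\beta'$ if it is inner. Let $\varphi\colon\Sigma^*\to K$ be the morphism
that sends each of these types to the value of its standard excursion, and all
other types to $1$. Each coordinate $w\mapsto\varphi(w)(x)$, $x\in F$, is a
morphism into $H$. Therefore $w\equiv w'$ implies $\varphi(w)=\varphi(w')$.

Factor $\beta$ as in \eqref{eq:factor}, and likewise
$\beta'=\beta'_0\xi'_1\beta'_1\cdots\xi'_k\beta'_k$. Fix $j$, and put
$a=[\beta_j]_\out$ and $b=[\beta'_j]_\inn$. By (d), we can write
\[
\varphi(\tau(\beta_j))=\varphi(\tau(\beta'_j))=(r,s).
\]
We form three tours from $p_j$ to $p_j$ by replacing excursions with the
standard ones of the same type:
\begin{itemize}
\item $\pi_1$ is $\beta_j$ with its inner excursions replaced; its value is $(a,s)$.
\item $\pi_2$ is $\beta_j$ with all its excursions replaced; its value is $(r,s)$.
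\item $\pi_3$ is $\beta'_j$ with its outer excursions replaced; its value is $(r,b)$.
\end{itemize}
All three consist of outer excursions of $\beta$ and inner excursions of
$\beta'$. Since $f^{|H|}=1$ for all $f\in K$, the tour
$\gamma_j=\pi_1\pi_2^{|H|-1}\pi_3$ has the value
\[
[\gamma_j]=(a,s)(r,s)^{-1}(r,b)=(a,b)=([\beta_j]_\out,[\beta'_j]_\inn).
\]
By (b), $\xi_j$ and $\xi'_j$ have the same type. Let $\eta_j=\xi_j$ if this type
is outer and $\eta_j=\xi'_j$ if it is inner. In both cases $\eta_j$ leads from
$p_{j-1}$ to $p_j$ and has the value $([\xi_j]_\out,[\xi'_j]_\inn)$. Thus
$\gamma=\gamma_0\eta_1\gamma_1\cdots\eta_k\gamma_k$ is as required.
\qed
\end{proof}

\subsection{Small witnesses}

\begin{lemma}\label{lem:small}
If $A$ has a witness, then it has one whose cursor, started at $1$, visits only
reduced words of length at most $N$.
\end{lemma}

\begin{proof}
Choose a witness $\rho$ for which the set $S$ of visited positions has minimal
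size. For $u\in S\setminus\{1\}$, cut $\rho$ at the first and at the last visit
to $u$:
\[
\rho=\lambda_u\,\beta_u\,\mu_u .
\]
Then $\beta_u$ is a tour; we consider it with respect to the last letter $d$
of $u$. The run $\rho$ begins and ends at $1\notin uC_d$, and the cursor can
enter and leave the subtree $uC_d$ only through $u$. So $\lambda_u$ and $\mu_u$
visit no position of $uC_d$ except $u$, and change no lamp in $uC_d$. As
$[\rho]=1$, it follows that
\begin{equation}\label{eq:inner}
[\beta_u]_\inn=1 .
\end{equation}

Suppose that $S$ contains a word of length greater than $N$. All prefixes of
this word are in $S$. Hence it has nonempty prefixes $u$ and $v$, with $u$
shorter than $v$, such that $\beta_u$ and $\beta_v$ have the same profile. In
particular, $u$ and $v$ end in the same letter $d$. Apply
Lemma~\ref{lem:exchange} to $\beta=\beta_u$ and $\beta'=\beta_v$. By
\eqref{eq:inner} for $u$ and for $v$, the resulting tour $\gamma$ satisfies
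\[
[\gamma]=([\beta_u]_\out,[\beta_v]_\inn)=([\beta_u]_\out,1)=[\beta_u].
\]
Therefore $\lambda_u\gamma\mu_u$ is a witness.

In this witness, $\lambda_u$, $\mu_u$, and the outer excursions of $\beta_u$
visit the same positions as in $\rho$. The inner excursions of $\beta_v$ are
now started at $u$ instead of $v$. So all visited positions, including $u$
itself, lie in
\[
(S\setminus uC_d)\ \cup\ uv^{-1}(S\cap vC_d).
\]
Since $vC_d\subseteq uC_d\setminus\{u\}$ and $u\in S$, this set is smaller than
$S$, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:dec}
Let $H$ be a finite group and $V$ a finitely generated virtually free group.
Then $H\wr V$ has a decidable rational subset membership problem.
\end{theorem}

\begin{proof}
A free subgroup $F$ of finite index in $V$ has finite rank. By
Proposition~\ref{prop:index}, it suffices to treat $H\wr F$ for every finite
$H$. Let $B$ be the ball of radius $N$ around $1$ in $F$. Consider the finite
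graph whose vertices are the pairs $(q,g)$, where $q\in Q$ and $g\in H\wr F$ has
its cursor and all its nontrivial lamps in $B$. It has an edge from $(p,g)$ to
$(q,gg')$ whenever both are vertices and $(p,g',q)$ is a transition. By
Lemma~\ref{lem:small}, a witness exists if and only if $(q_f,1)$ is reachable
from $(q_0,1)$ in this graph.
\qed
\end{proof}

\begin{corollary}\label{cor:space}
For fixed $H$ and $V$, the problem in Theorem~\ref{thm:dec} can be solved in
triply exponential space. If $H$ is abelian and $V$ is virtually cyclic, as for
$\Z_2\wr\Z$, then exponential space suffices.
\end{corollary}

\begin{proof}
The reductions keep $n$ linear in the input length. By \eqref{eq:N}, $N$ is at
most doubly exponential in $n^2$. A vertex of the above graph takes space
$2^{O(N)}$. We guess a path one vertex at a time, and remove nondeterminism at
the cost of squaring the space~\cite{Sav70}.

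If $H$ is abelian, then so is $H^m$. For an abelian lamp group $H$, the
$\equiv$-class of a word is determined by its letter counts modulo $|H|$. So we
may take $\kappa=|H|^{2n^2}$, which gives $N\le 2^{O(n^3)}$. If moreover $F$ is
cyclic, then $|B|\le 2N+1$.
\qed
\end{proof}

\section{Undecidability}\label{sec:undec}

We turn to statement (ii). The only outside result that we need is Minsky's
theorem.

\subsection{2-counter machines}

A {\em 2-counter machine} has a finite set $Q$ of states, two distinct states
$q_0,q_f\in Q$, and finitely many {\em instructions}
\[
(p,i,\varepsilon,q)\in(Q\setminus\{q_f\})\times\{1,2\}\times\{-1,0,1\}\times Q .
\]
Such an instruction changes the state from $p$ to $q$ and adds $\varepsilon$ to
counter $i$. It may be executed if the new value of counter $i$ is nonnegative
and, in case $\varepsilon=0$, equal to zero. Thus $\varepsilon=0$ denotes a zero
test. The machine {\em accepts} $(m_1,m_2)\in\N^2$ if, from state $q_0$ with
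counter values $m_1,m_2$, it can reach state $q_f$ with both counters zero.

\begin{theorem}[Minsky~\cite{Min67}]\label{thm:minsky}
There is a 2-counter machine whose set of accepted pairs is undecidable.
\end{theorem}

\subsection{Submonoids of $\Z\wr\Z$}

Fix such a machine, and let $R=\Z[X,X^{-1}]$. We build a finite directed graph
$\Gamma$ with vertex set $P\supseteq Q$, in which each edge $e$ has a
{\em length} $\ell(e)\in\Z$ and a {\em weight} $w(e)\in R$. For each instruction
$(p,i,\varepsilon,q)$, the graph has a path from $p$ to $q$ with new inner
vertices. The lengths of its edges are
\[
1,1,1\ \text{ if }\varepsilon\ne0,\qquad
2,1\ \text{ if }\varepsilon=0,\ i=1,\qquad
1,2\ \text{ if }\varepsilon=0,\ i=2 .
\]
So each instruction advances by $3$, and a zero test of counter $i$ jumps over
offset $i$. The first edge of the path has weight $\varepsilon X^i$, and the
others have weight $0$. Finally, $\Gamma$ has a loop at $q_f$ of length $-3$ and
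weight $0$. This is the only edge that leaves $q_f$.

Let $c\notin P$ be a new symbol and $G=\Z^{P\cup\{c\}}\wr\Z$. We write elements
of $G$ as pairs $(f,k)$, where $k\in\Z$ and $f$ lies in the free $R$-module with
basis $P\cup\{c\}$. The lamp at position $j$ is the coefficient of $X^j$, so
that
\[
(f,k)(f',k')=(f+X^kf',\,k+k').
\]
Let $M$ be the submonoid of $G$ generated by the elements
\begin{align*}
y_e&=\bigl(X^{\ell(e)}s'-s+w(e)\,c,\ \ell(e)\bigr)
   &&\text{for each edge $e\colon s\to s'$ of $\Gamma$,}\\
z&=\bigl((X^3-1)\,c,\ 0\bigr),
\end{align*}
and for $m_1,m_2\in\N$ put
\[
g(m_1,m_2)=\bigl(q_f-q_0-(m_1X+m_2X^2)\,c,\ 0\bigr).
\]

\begin{lemma}\label{lem:undec}
The machine accepts $(m_1,m_2)$ if and only if $g(m_1,m_2)\in M$.
\end{lemma}

\begin{proof}
Consider a sequence of instructions $I_j=(p_j,i_j,\varepsilon_j,p_{j+1})$,
$0\le j<r$, with $p_0=q_0$ and $p_r=q_f$, executable or not. Its {\em walk} in
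$\Gamma$ follows the paths of $I_0,\ldots,I_{r-1}$ and then takes the loop $r$
times. Every walk from $q_0$ to $q_f$ of total length $0$ arises in this way.
The product of the $y_e$ along the walk is
$(q_f-q_0+\sum_j\varepsilon_jX^{3j+i_j}c,\,0)$, and the cursor positions during
this product form the set
\[
U=\{0,\ldots,3r\}\setminus\{3j+i_j\mid \varepsilon_j=0\}.
\]
If we insert $h_k$ factors $z$ while the cursor is at $k$, and put
$h=\sum_kh_kX^k\in R$, then the product becomes $g(m_1,m_2)$ exactly when
\begin{equation}\label{eq:counters}
(1-X^3)\,h=m_1X+m_2X^2+\sum_{j<r}\varepsilon_jX^{3j+i_j}.
\end{equation}
Compare coefficients. For $h\in R$, equation \eqref{eq:counters} says that
$h_{3j+i}$, for $j\ge0$ and $i\in\{1,2\}$, is the value of counter $i$ after the
first $\min(j+1,r)$ instructions, computed in $\Z$ from the initial value $m_i$,
and that all other coefficients of $h$ vanish. Consequently:
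\begin{itemize}
\item[$(*)$] Equation \eqref{eq:counters} has a solution with nonnegative
coefficients and support in $U$ if and only if $I_0,\ldots,I_{r-1}$ is an
accepting computation on $(m_1,m_2)$.
\end{itemize}
Indeed, $h_k\ge0$ means that no counter becomes negative, vanishing at the
positions removed from $U$ means that all zero tests succeed, and vanishing
beyond $3r$ means that both final values are zero. In particular, if the machine
accepts $(m_1,m_2)$, then $g(m_1,m_2)\in M$.

Conversely, let $g(m_1,m_2)$ be written as a product of the generators. For each
factor $y_e$, where $e\colon s\to s'$, that is applied with the cursor at $k$,
draw an arc from $(s,k)$ to $(s',k+\ell(e))$ with label $e$. We obtain a finite
directed multigraph on $P\times\Z$. It has no cycle, because a nonempty closed
walk in $\Gamma$ either uses only the loop at $q_f$ or uses only edges of
positive length.

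The coefficient of $X^ks$ in the product is the indegree minus the outdegree of
$(s,k)$. This difference is therefore $-1$ at $(q_0,0)$, $1$ at $(q_f,0)$, and
$0$ elsewhere. Hence, following unused arcs from $(q_0,0)$ for as long as
possible, we arrive at $(q_f,0)$. No arc is left over, since the remaining arcs
have equal in- and outdegree at each vertex and would contain a cycle. So the
arcs form a single path, whose labels spell the walk of some sequence
$I_0,\ldots,I_{r-1}$.

Let $h_k$ be the number of factors $z$ applied with the cursor at $k$. As $z$
does not move the cursor, the cursor is always at $0$ or at the position where
some arc ends. So $h$ has its support in $U$. The lamps are abelian, hence the
contribution of a factor depends only on the position at which it is applied.
Comparing coefficients of $c$ thus gives \eqref{eq:counters}. By $(*)$, the
machine accepts $(m_1,m_2)$.
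\qed
\end{proof}

\begin{theorem}\label{thm:undec}
The group $\Z\wr\Z$ contains a fixed finitely generated submonoid for which
membership is undecidable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:minsky} and Lemma~\ref{lem:undec}, membership in $M$ is
undecidable. Write $P\cup\{c\}=\{s_0,\ldots,s_{t-1}\}$. The map
\[
\Bigl(\sum_{j<t}f_j(X)\,s_j,\ k\Bigr)\longmapsto
\Bigl(\sum_{j<t}X^jf_j(X^t),\ tk\Bigr)
\]
is a computable injective homomorphism from $G$ to $\Z\wr\Z$. The image of $M$
is the desired submonoid.
\qed
\end{proof}

\section{Open problems}

Corollary~\ref{cor:space} comes from exhaustive search, and we do not expect its
bounds to be optimal. It would be interesting to find the exact complexity of
rational subset membership in $H\wr V$, and to see whether it changes when $H$
is nonabelian. Our proof uses the finiteness of $H$ to bound the index of
$\equiv$, and not only to express inverses as powers. It therefore does not
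reach the case, raised in~\cite{LSZ15}, where $H$ is a finitely generated
infinite torsion group.

\end{document}
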